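\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\Xpn}{X^{\{n\}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\kp}{\kappa}
\newcommand{\tensR}{\otimes_R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A short proof of the Auslander criterion for openness]
{A short proof of the geometric Auslander\\ criterion for openness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamus, Bierstone and Milman showed that a morphism of finite type to a normal
variety of dimension $n$ is open precisely when its $n$-fold fibred power has no
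vertical component. We give a short proof, based on a chain of prime ideals in a
polynomial ring, which is valid over every Noetherian normal base of dimension
at most $n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The aim of this note is to simplify the proof of the openness criterion of
Adamus, Bierstone and Milman \cite[Thms.\,1.1 and 1.2]{ABM2}. Their theorem is
modelled on Auslander's test for flatness by torsion in tensor powers \cite{Au}
and its extensions \cite{ABM1,AI}. Complex-analytic versions are due to
Kwieci\'nski and Tworzewski \cite[Thm.\,27]{KT} and to Adamus \cite{A}.

The proof in \cite{ABM2} compares the dimensions of special and generic fibres.
It relies on semicontinuity of fibre dimension, constructibility of images, the
altitude formula, and two theorems of Grothendieck on morphisms to a normal
scheme: the characterization of openness by equidimensionality, and the
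equivalence of openness with universal openness \cite[\S\,14.4]{Gro}. We use none
of these results. In their place we have one elementary observation
(Lemma~\ref{lem:lift}): if either the morphism is open or its $n$-fold power has
no vertical component, then \emph{functions which are algebraically independent
on one fibre are algebraically independent over the base}. Both directions of the
criterion then follow at once, by Noether normalization and Zariski's Main
Theorem.

Let $\vp:X\to Y$ be a morphism of schemes. Write $\Xpn$ for the product of $n$
copies of $X$ over $Y$ (with $X^{\{0\}}=Y$). An irreducible component of $\Xpn$
is called \emph{vertical} if it has nowhere dense image in $Y$. The morphism
$\vp$ is \emph{universally open} if $X\times_YY'\to Y'$ is open for every
$Y'\to Y$. We prove the following.

\begin{theorem}
\label{thm:schemes}
Let $Y$ be a locally Noetherian normal scheme of dimension at most $n$, and let
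$\vp:X\to Y$ be locally of finite type. Then the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $\vp$ is open;
\item[(ii)] $\Xpn$ has no vertical irreducible component;
\item[(iii)] $\vp$ is universally open.
\end{enumerate}
\end{theorem}

The theorem of \cite{ABM2} is the equivalence of (i) and (ii) for $Y$ of finite
type over a field.

Clearly (iii) implies (i). It also implies (ii): the morphism $\Xpn\to Y$ is a
composite of base changes of $\vp$, hence open, and each irreducible component of
the locally Noetherian scheme $\Xpn$ contains a nonempty open subset of $\Xpn$.
For the converses, note that (i) and (ii) each pass to any restriction
$U\to V$ of $\vp$ to open subschemes (since $U^{\{n\}}$ is open in $\Xpn$), while
(iii) can be checked locally on $X$ and $Y$. It is thus enough to prove the affine
form of the theorem.

\begin{theorem}
\label{thm:affine}
Let $R$ be a Noetherian normal domain of dimension at most $n$, and let $A$ be a
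finitely generated $R$-algebra. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Spec A\to\Spec R$ is open;
\item[(ii)] $\sss\cap R=(0)$ for every minimal prime $\sss$ of $A^{\tensR^n}$;
\item[(iii)] $\Spec A\to\Spec R$ is universally open.
\end{enumerate}
\end{theorem}

Here (ii) says that $(A^{\tensR^n})_{\mathrm{red}}$ is torsion-free over $R$,
because the zero-divisors of a reduced ring are the elements of its minimal
primes.

\begin{remark}
\label{rem:credit}
The idea that $n$ copies of $X$ amplify a defect in one fibre beyond what an
$n$-dimensional base allows comes from \cite[Lemma\,28]{KT} and \cite{ABM2}. Our
contribution is to apply it to a single polynomial relation, so that the count
takes place in a polynomial ring over $R$, and to derive the same intermediate
statement from (i) as from (ii). The remaining devices are classical. Contracting
a prime to subrings in fewer variables is standard in the dimension theory of
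polynomial rings. A quasi-finite map to affine space, followed by Zariski's Main
Theorem, is the usual route to Chevalley's openness criterion (cf.\
\cite[\S\S\,13.3, 14.4]{Gro}). See \cite[\S\,2]{Ko} for other criteria for
universal openness over Noetherian bases.
\end{remark}

\begin{remark}
\label{rem:ZMT}
Zariski's Main Theorem is the only ingredient beyond a first course in
commutative algebra. It concerns only quasi-finite morphisms, and it already
underlies the results of \cite[\S\,14.4]{Gro} quoted in \cite{ABM2}. Some such
input is to be expected. A universally injective birational morphism from a
variety to a normal variety satisfies (ii) trivially, and its openness is itself
a standard consequence of Zariski's theorem.
\end{remark}

\section{Openness of integral extensions}
\label{sec:integral}

The following lemma is classical; we include its proof. We write $\kp(\pp)$ for
the residue field at a prime $\pp$, and $D(c)$ for the set of primes not
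containing an element $c$. Recall that a polynomial ring over a normal domain, in
any set of variables, is again a normal domain.

\begin{lemma}
\label{lem:integral}
Let $R$ be a normal domain. Let $C$ be a domain which contains a polynomial ring
$B=R[t_1,\dots,t_m]$ and is integral over it. Then $\Spec C\to\Spec R$ is
universally open.
\end{lemma}

\begin{proof}
Let $c\in C$. Since $B$ is normal, the minimal polynomial
$g=T^d+b_1T^{d-1}+\dots+b_d$ of $c$ over the fraction field of $B$ has
coefficients in $B$ \cite[Prop.\,5.15]{AM}; so $B[c]\cong B[T]/(g)$. The map
$\Spec C\to\Spec B[c]$ is onto, by lying-over \cite[Thm.\,5.10]{AM}. Hence a prime
$\qq$ of $B$ lies in the image of $D(c)$ if and only if $T$ is not nilpotent in
$\kp(\qq)[T]/(g)$; i.e., if and only if some $b_i\notin\qq$. The image of $D(c)$
in $\Spec R$ is therefore the union of the sets $D(r)$, where $r$ runs over the
coefficients of the polynomials $b_i$. Thus $\Spec C\to\Spec R$ is open.

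Every $R$-algebra has the form $R[z]/I$, for some set of variables $z$. By the
preceding paragraph applied to $R[z]\subset B[z]\subset C[z]$, the map
$\Spec C[z]\to\Spec R[z]$ is open. It remains open when restricted over the
closed subset $\Spec R[z]/I$. So every affine base change is open, and this
suffices.
\end{proof}

\section{Minimal primes in tensor powers and algebraic independence}
\label{sec:proof}

We need three standard facts.
\smallskip

(1) \emph{If $\pp$ is a prime of a Noetherian ring $R$, and $S$ is a polynomial
ring over $R$ in finitely many variables, then $\hgt\pp S\leq\hgt\pp$.} Indeed,
$\pp$ is minimal over an ideal generated by $\hgt\pp$ elements, $\pp S$ is minimal
over the same elements, and Krull's height theorem applies
\cite[Cor.\,10.5 and Thm.\,10.2]{Eis}.
\smallskip

(2) \emph{An open morphism $\Spec A\to\Spec R$ satisfies going-down:} if $\PP$
lies over $\pp$, and $\pp'\subset\pp$ is prime, then some prime $\PP'\subset\PP$
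lies over $\pp'$. Indeed, for each $a\notin\PP$, the image of $D(a)$ is open and
contains $\pp$, so it contains $\pp'$. Thus $A_a\tensR\kp(\pp')\neq0$, and
$A_{\PP}\tensR\kp(\pp')\neq0$ on passing to the direct limit.
\smallskip

(3) \emph{Zariski's Main Theorem} \cite[Tag\,00Q9]{St}: Let $B\subset E$ be rings,
with $E$ finitely generated over $B$, and let $C$ be the integral closure of $B$
in $E$. If a prime $\PP$ of $E$ is isolated in its fibre over $\Spec B$, then
$C_f=E_f$ for some $f\in C\setminus\PP$.
\smallskip

The next lemma is the main step. It does not require normality.

\begin{lemma}
\label{lem:lift}
Let $R$ be a Noetherian domain of dimension at most $n$, and let $A$ be an
$R$-algebra satisfying \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:affine}.
Let $\alpha:B=R[t]\to A$ be a homomorphism of $R$-algebras, where
$t=(t_1,\dots,t_m)$ are variables. If $\alpha\tensR\kp(\pp)$ is injective for some
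prime $\pp$ of $R$, then $\alpha$ is injective.
\end{lemma}

\begin{proof}
If $\pp=(0)$, this is clear, since $B\subset B\tensR\kp(\pp)$. So let
$\pp\neq(0)$, and suppose that $\alpha(F)=0$ for some $F\neq0$. We will contradict
(1).

First note that some prime $\PP$ of $A$ contracts to $\pp B$: invert the nonzero
elements of the subdomain $\kp(\pp)[t]$ of $A\tensR\kp(\pp)$, and take any prime
of the resulting nonzero ring.

Assume (i). Choose primes $(0)=\pp_0\subsetneq\dots\subsetneq\pp_h=\pp$, where
$h=\hgt\pp$. By (2), there are primes $\PP_0\subset\dots\subset\PP_h=\PP$ lying
over them. Since $F\in\alpha^{-1}(\PP_0)$, we get
\[
(0)\subsetneq\alpha^{-1}(\PP_0)\subsetneq\dots\subsetneq\alpha^{-1}(\PP_h)=\pp B\,.
\]
Hence $\hgt\pp B>\hgt\pp$, contrary to (1).

Assume (ii). Take $n$ disjoint copies $t^{(1)},\dots,t^{(n)}$ of the variables,
and consider
\[
\beta=\alpha^{\otimes n}:\ S=R[t^{(1)},\dots,t^{(n)}]\longrightarrow A^{\tensR^n}\,.
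\]
The map $\beta\tensR\kp(\pp)$ is injective, being a tensor power of an injective
map of vector spaces. So, as above, some prime of $A^{\tensR^n}$ contracts to
$\pp S$. Choose a minimal prime $\sss$ contained in it, and put
$\qq=\beta^{-1}(\sss)$. Then $\qq$ contains $F(t^{(1)}),\dots,F(t^{(n)})$. By (ii),
$\qq\cap R=(0)$, and therefore $\qq\subsetneq\pp S$. For $0\leq i\leq n$, set
\[
\qq_i=\bigl(\qq\cap R[t^{(1)},\dots,t^{(i)}]\bigr)\,S\,.
\]
This is a prime ideal; it consists of the polynomials in
$t^{(i+1)},\dots,t^{(n)}$ all of whose coefficients lie in $\qq$. For $i\geq1$, we
have $F(t^{(i)})\in\qq_i$. But $F(t^{(i)})\notin\qq_{i-1}$, because $F$ has a
nonzero coefficient in $R$, and $\qq\cap R=(0)$. Thus
\[
(0)=\qq_0\subsetneq\qq_1\subsetneq\dots\subsetneq\qq_n=\qq\subsetneq\pp S\,.
\]
Hence $\hgt\pp S>n\geq\hgt\pp$, again contrary to (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
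Put $X=\Spec A$ and $Y=\Spec R$. We saw in Section~\ref{sec:intro} that (iii)
implies (i) and (ii). Assume (i) or (ii). To obtain (iii), it suffices to show that
\emph{every point $x\in X$ lies in a locally closed subscheme $Z$ which is
universally open over $Y$}. Indeed, for any $Y'\to Y$, the subschemes
$Z'=Z\times_YY'$ then cover $X\times_YY'$, so the image in $Y'$ of an open set $U$
is the union of the open images of the sets $U\cap Z'$.

Replacing $X$ by an affine neighbourhood of $x$, we may assume that all
irreducible components of $X$ pass through $x$. Let $\pp\in Y$ be the image of
$x$. By Noether normalization \cite[Thm.\,13.3]{Eis}, $A\tensR\kp(\pp)$ is finite
over a polynomial subring $\kp(\pp)[t_1,\dots,t_m]$. After clearing denominators,
the $t_j$ come from $A$. This gives a homomorphism
\[
\alpha:B=R[t_1,\dots,t_m]\longrightarrow A
\]
such that $\alpha\tensR\kp(\pp)$ is injective and finite. By Lemma~\ref{lem:lift},
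$\alpha$ is injective.

Some minimal prime $\PP_0$ of $A$ meets $B$ in $(0)$. Otherwise, a product of
nonzero elements of $B$, one from each minimal prime, would be a nonzero nilpotent
in the domain $B$. So $E=A/\PP_0$ is a domain containing $B$, and $x\in\Spec E$ by
our choice of $X$. Since $E\tensR\kp(\pp)$ is finite over $B\tensR\kp(\pp)$, the
point $x$ is isolated in its fibre over $\Spec B$. Let $C$ be the integral closure
of $B$ in $E$. By (3), $C_f=E_f$ for some $f\in C$ not vanishing at $x$. Then
$Z=\Spec E_f$ is a locally closed subscheme of $X$ containing $x$. It is also an
open subscheme of $\Spec C$, so it is universally open over $Y$, by
Lemma~\ref{lem:integral}.
\end{proof}

\end{document}
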